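\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}

\begin{document}
\title[Gauss curvature flow]{A universal lower bound for the Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Gauss curvature of the normalized Gauss curvature flow in $\R^n$ is at least $1-C_nV/r^n$, where $V$ is the current volume and $r$ is the initial inradius. The rate is optimal. For the flow by the power $\alpha$ of the Gauss curvature, a bound of this kind holds exactly when $\alpha>\frac12$. If a power of the initial eccentricity is allowed as a factor, it holds exactly when $\alpha>\frac1{n+1}$.
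\end{abstract}
\maketitle

\section{Introduction}
The motion of a convex hypersurface in $\R^n$ by its Gauss curvature $\cK$ goes back to Firey's study of worn stones \cite{Fi}. Solutions contract to a point, by Tso \cite{Tso}, and Chow \cite{Ch1} showed the same for the speeds $\cK^\alpha$, $\alpha>0$. Andrews \cite{A2} proved Firey's conjecture that surfaces become round. In higher dimensions the main analytic obstacle was a time-independent lower bound on the Gauss curvature $\tilde\cK$ of the normalized solution. Guan and Ni \cite{GN} found such a bound. Ivaki \cite{Iv} derived it from their $C^0$ estimate by means of polar bodies, with no Harnack inequality, and Andrews, Guan and Ni \cite{AGN} extended it to all $\alpha>\frac1{n+1}$. With the classification of self-similar solutions by Brendle, Choi and Daskalopoulos \cite{BCD}, it follows that $\tilde\cK\to1$. The bounds in these works depend on the initial body, and they do not tell how far a long or flat stone must be worn down before it becomes round.

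We answer this question. For $\alpha=1$ and every smooth, strictly convex initial body $K_0$, with inradius $r(K_0)$, we prove that at all times
\begin{equation}\label{intro}
\tilde\cK(\cdot,t)\ge1-C_n\frac{V(K_t)}{r(K_0)^n},
\end{equation}
where $C_n$ depends only on the dimension. Once the last quotient is small, it also bounds the distance to the unit sphere in every $C^m$ norm. Thus a stone is round as soon as its volume is a small fixed fraction of the volume of its original inscribed ball. Both the rate and the scale $r(K_0)$ are optimal.

Section \ref{s:main} contains the precise statements, for all $\alpha>0$. The analogue of \eqref{intro} holds for $\alpha>\frac12$ and fails for $\alpha\le\frac12$. For $\frac1{n+1}<\alpha\le\frac12$ it holds up to a power of the initial eccentricity. For $\alpha<\frac1{n+1}$ every sufficiently eccentric body degenerates and $\min\tilde\cK\to0$. This degeneration was conjectured in \cite[Section 2]{AGN}; see \cite{A4} for curves.

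As a consequence, for $\alpha>\frac12$ a compact convex ancient solution is a shrinking sphere or lies in a slab. For curves, such dichotomies are due to Wang \cite{Wa} and Chen \cite{Chen}; see \cite{SZ} for related results on speeds comparable to the mean curvature. Ancient solutions of bounded width are constructed in \cite{CCD,CCN}, and \cite{CCN} controls the width of certain rotationally symmetric solutions in $\R^3$. Our main step is such a control for arbitrary bodies: a short axis keeps its length, up to a fixed factor, until the diameter has come down to that length (Theorem \ref{t:width}). Unlike \cite{Iv}, we make free use of the Harnack inequality.

\section{Background material}
Let $n\ge2$, let $B$ be the unit ball of $\R^n$, and let $\mathcal F^n$ be the class of convex bodies with smooth boundary of positive Gauss curvature. For a compact convex set $K$ we write $s_K$ for the support function, $w_K(u)=s_K(u)+s_K(-u)$ for the width, and $V,D,r$ for the volume, diameter and inradius. Positive constants $c,C$ depend only on $n$, $\alpha$ and their subscripts, unless we say otherwise, and $X\asymp Y$ means $cY\le X\le CY$.

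We refer to \cite{Sch} for convex geometry. The surface area measure $S_K$ of a convex body is weakly continuous in $K$ and has barycenter $0$. The body is the intersection of its supporting half-spaces with normals in the support of $S_K$. If $A$ is symmetric and positive definite and $\phi$ is continuous and $1$-homogeneous, then
\begin{equation}\label{affine}
s_{K}(u)=s_{AK}(A^{-1}u),\qquad \int\phi\,dS_{AK}=\det A\int\phi(A^{-1}u)\,dS_K(u).
\end{equation}
For $K\in\mathcal F^n$ we regard $\cK$ as a function of the normal. Then $dS_K=\sigma\,du$, where $\sigma=1/\cK=\det(\fr_{ij})$ and $\fr_{ij}=\bar\nabla_i\bar\nabla_js+s\delta_{ij}$ in an orthonormal frame on $\Sn$.

The \emph{successive widths} of a compact convex set are
\[a_j(K)=\min_{\dim G=j}\ \max_{u\in G\cap\Sn}w_K(u),\qquad 1\le j\le n.\]
They are continuous and monotone in $K$, they satisfy $a_1\le\dots\le a_n=D$, and $a_j(K)>0$ if and only if $\dim K>n-j$. For an ellipsoid they are the lengths of the axes. The centered John ellipsoid $E$ of a convex body satisfies $z+E\subset K\subset z+nE$ for some $z$. Hence $a_j(E)\le a_j(K)\le na_j(E)$, $r\asymp a_1$ and $V\asymp a_1\cdots a_n$. We call a point $z$ \emph{$\eta$-central} in $K$ if $z+\eta(K-K)\subset K$. This notion is affinely invariant, and the centroid is $\frac1{n+1}$-central.

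A \emph{solution} is a maximal family $\{K_t\}_{t\in[0,T)}\subset\mathcal F^n$ with
\[\partial_ts=-\cK^\alpha.\]
The point to which it contracts is taken as the origin. Put
\[\beta=1+(n-1)\alpha,\quad \gamma=(n+1)\alpha-1,\quad q=\tfrac1\alpha-1,\quad \rho(t)=(\beta(T-t))^{1/\beta}.\]
The balls $\rho(t)B$ form a solution, so comparison gives
\begin{equation}\label{balls}
\min s(\cdot,t)\le r(K_t)\le\rho(t)\le\max s(\cdot,t)\le D(K_t).
\end{equation}
The \emph{normalized solution} $K_t/\rho(t)$ has support function $\tilde s=s/\rho$ and Gauss curvature $\tilde\cK=\rho^{n-1}\cK$. For $\alpha=1$ we have $\gamma=n$ and $V(K_t)=V(B)\rho^n$.

The Harnack inequality \cite{Ch2,A1} states that $(t-t_0)^{1-1/\beta}\cK^\alpha(u,t)$ is nondecreasing in $t>t_0$ for fixed $u$. Equivalently, $s(u,t)$ is a concave function of $(t-t_0)^{1/\beta}$. Since $s(u,T)=0$ and $1-x^{1/\beta}\ge(1-x)/\beta$, for $0\le t_0<t<T$ we get
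\begin{gather}
K_t\supset\frac{T-t}{\beta(T-t_0)}K_{t_0},\label{H1}\\
\frac{s(u,t_0)-s(u,t)}{\beta(t-t_0)}\le\cK^\alpha(u,t)\le\frac{T-t_0}{t-t_0}\cdot\frac{s(u,t)}{T-t}.\label{H2}
\end{gather}

For $K\in\mathcal F^n$ with $0\in\inte K$, the entropy \cite{Fi,GN,AGN} is
\[\cE(K)=-\frac1q\log\Big(\frac1{|\Sn|}\int s^{-q}du\Big)-\frac1n\log V(K),\]
where the first term is the mean of $\log s$ if $q=0$. Consider the probability measures
\[dP_K=\frac{s\,dS_K}{nV(K)},\qquad dQ_K=\frac{s^{-q}du}{\int s^{-q}du}.\]
With $g=dQ/dP$, the function $f=\cK^\alpha/s$ is a constant multiple of $g^\alpha$. Along the flow $\frac d{dt}\cE=-\int f(g-1)dP$ and $\frac d{dt}\log V=-n\int f\,dP$. Thus
\begin{equation}\label{entropy}
\frac{d\cE}{d\log V}=\frac{\int(g^\alpha-1)(g-1)\,dP}{n\int g^\alpha dP}\ge0,
\end{equation}
with equality only if $\cK^\alpha/s$ is constant. This holds for any origin, as long as it lies in $\inte K_t$.

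We use two known theorems for $\alpha>\frac1{n+1}$. If $\cK^\alpha/s$ is constant, then $K$ is a centered ball \cite{BCD}. Every solution, rescaled about its final point to have volume $V(B)$, converges smoothly to $B$ \cite{AGN,BCD}; in particular $\cE(K_t)\ge\cE(B)$.

\section{Inner barriers}\label{s:bar}
In Sections \ref{s:bar}--\ref{s:width} we assume $\alpha>\frac12$, that is, $q<1$.

\begin{lemma}\label{l:M}
There is $\delta=\delta(n,\alpha)>0$ such that every centered ellipsoid $E$, of volume $V$ and diameter $D$, contains an origin-symmetric $M\in\mathcal F^n$ with
\[\frac{\cK_M^\alpha}{s_M}\le\frac{C}{V^\alpha D^{1-\alpha}}\Big(\frac{s_M}D\Big)^{\beta\delta}.\]
\end{lemma}
\begin{proof}
Fix $p$ with $\max\{q,0\}<p<1$. Every smooth, positive, even function on $\Sn$ is the function $\sigma$ of an origin-symmetric body in $\mathcal F^n$ \cite{CY}. Choose $M'$ with
\[\sigma_{M'}=\sigma_E+VD^ps_E^{-1-p}.\]
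We have $s_E(u)\ge\frac D2|\ip ue|$ for a unit vector $e$. As $p<1$, this gives $\int s_E\sigma_{M'}\le CV$, and then $V(M')\le CV$ by Minkowski's first inequality. Let $\|\cdot\|_E$ be the norm with unit ball $E$. For $x\in M'$, by \eqref{affine},
\[cV\|x\|_E=\int|\ip xu|\sigma_E\,du\le\int s_{M'}\sigma_{M'}\,du\le CV.\]
So $M'\subset C_0E$. The body $M=(M'+E)/(C_0+1)$ satisfies $cE\subset M\subset E$ and $\sigma_M\ge c\sigma_{M'}\ge cVD^ps_M^{-1-p}$. Take $\beta\delta=\alpha(p-q)$.
\end{proof}

\begin{lemma}\label{l:life}
There is $\kappa=\kappa(n,\alpha)>0$ such that, for $t_0\le t<T$,
\[T-t\asymp V(K_t)^\alpha D(K_t)^{1-\alpha},\qquad D(K_t)\le C\Big(\frac{T-t}{T-t_0}\Big)^\kappa D(K_{t_0}).\]
\end{lemma}
\begin{proof}
It suffices to prove the first claim for $t=0$. By \eqref{H2}, $\sigma(\cdot,T/2)\ge(T/4D)^{1/\alpha}$, where $D=D(K_0)$. Monotonicity of mixed volumes gives
\[nV(K_0)\ge\int s(u,0)\sigma(u,T/2)\,du\ge cD(T/D)^{1/\alpha}.\]
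Conversely, apply Lemma \ref{l:M} to the John ellipsoid, so that $z+M\subset K_0$. With $\Lambda=\max\cK_M^\alpha/s_M$, the bodies $z+(1-\beta\Lambda t)^{1/\beta}M$ move inward at least as fast as the flow. They remain in $K_t$, so $T\ge1/(\beta\Lambda)$.

By H\"older's inequality and the first claim,
\[-\frac d{dt}\int s=\int\sigma^{-\alpha}\ge\frac{\big(\int s^{\alpha/(1+\alpha)}\big)^{1+\alpha}}{(nV(K_t))^\alpha}\ge\frac{cD(K_t)^\alpha}{V(K_t)^\alpha}\ge\frac{\kappa}{T-t}\int s.\]
Integrate, and use $\int s\asymp D(K_t)$.
\end{proof}

For $0<\lambda\le D(K_0)$ let $t(\lambda)$ be the time at which the diameter equals $\lambda$, and write $K[\lambda]=K_{t(\lambda)}$. By Lemma \ref{l:life} and \eqref{H1}, if $\lambda\le\lambda'\le\Lambda\lambda$, then
\begin{equation}\label{scales}
T-t(\lambda')\le C_\Lambda(T-t(\lambda)),\qquad K[\lambda]\subset K[\lambda']\subset C_\Lambda K[\lambda].
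\end{equation}
The next lemma says that short segments issuing from a central point are hardly eroded.

\begin{lemma}\label{l:freeze}
Let $\lambda<\lambda'\le\Lambda\lambda$, let $z$ be $\eta$-central in $K[\lambda]$, and let $x\in K[\lambda']$. If $\eps\in(0,1]$ and $\eps\ge C_{\eta,\Lambda}(|x-z|/\lambda)^\delta$, then $z+(1-\eps)(x-z)\in K[\lambda]$.
\end{lemma}
\begin{proof}
In this proof we move the origin to $z$. Let $t_0=t(\lambda')$ and $t_1=t(\lambda)$. Lemma \ref{l:M}, applied to $\eta$ times the John ellipsoid of $K[\lambda]$, gives $M\subset K[\lambda]$. By Lemma \ref{l:life} and \eqref{scales},
\[(t_1-t_0)\cK_M^\alpha/s_M\le C'_{\eta,\Lambda}(s_M/\lambda)^{\beta\delta}.\]
Define
\[\underline s(u,t)=\Big(1-\frac\eps2-\frac\eps2\,\frac{t-t_0}{t_1-t_0}\Big)\ip xu+\frac\eps2s_M(u).\]
Then $\underline s<s$ at time $t_0$, because $M\subset\inte K_{t_0}$. Suppose equality first occurs at $(u,t)$ with $t\le t_1$. Since $s\ge s_M$, we must have $s_M(u)\le\ip xu\le|x|$. Comparing time derivatives and second derivatives at $(u,t)$ gives
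\[\frac\eps2\,\frac{s_M}{t_1-t_0}\le\cK^\alpha\le\Big(\frac\eps2\Big)^{1-\beta}\cK_M^\alpha.\]
Hence $(\eps/2)^\beta\le C'_{\eta,\Lambda}(|x|/\lambda)^{\beta\delta}$, which is false if $C_{\eta,\Lambda}$ is large. So $\underline s<s$ at time $t_1$, and the claim follows.
\end{proof}

\begin{lemma}\label{l:central}
Let $K\ni0$ be a convex body and $G$ a subspace with $w_K\le b$ on $G\cap\Sn$. Suppose that $s_K\ge\eta D(K)$ on $G^\perp\cap\Sn$, where $0<\eta\le1$, and put $\eta'=\eta/(2n+2)$. Then $K$ has an $\eta'$-central point in $bB$. Moreover, $K\cap2bB$ contains a convex body $J$ with $a_j(J)\ge c\eta\min\{a_j(K),b\}$ for all $j$.
\end{lemma}
\begin{proof}
Let $z_0$ be the centroid. The projection of $K$ to $G^\perp$ contains the centered ball of radius $\eta D(K)$, so there is $y\in K$ with $y+\eta z_0\in G$. The point $z=(y+\eta z_0)/(1+\eta)$ is $\eta'$-central. It lies in $K\cap G$, so $|z|\le b$. Take $J=z+\eta'(E\cap bB)$, where $E$ is the centered John ellipsoid.
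\end{proof}

\section{Position of the final point}
To use Lemma \ref{l:central} we must show that the final point is well inside the body in its long directions, however thin the body is in the others. We need the following form of Caffarelli's localization theorem \cite{Ca}; compare \cite{JS}.

\begin{lemma}\label{l:caff}
Let $\Gamma\subset\R^d$ be closed and convex with interior points, and let $H\ne\{0\}$ be a subspace. Let $\mu$ be the image of Lebesgue measure on $\Gamma$ under the orthogonal projection to $H$. Let $v:H\to\R$ be convex, with all subgradients in the projection of $\Gamma$. Suppose that on each bounded subset of $H$, $U\mapsto\mu(\partial v(U))$ is comparable to Lebesgue measure $|U|$. Then the set $Z$ of minimum points of $v$ contains no half-line.
\end{lemma}
\begin{proof}
Homotheties about points of $\Gamma$ show that
\begin{equation}\label{doubling}
\mu((1-\theta)Y+\theta y)\ge(1-\theta)^d\mu(Y)\qquad(Y\subset H,\ y\in\partial v(H),\ 0\le\theta<1).
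\end{equation}
Suppose $Z$ contains a half-line, and normalize $\min v=0$. The set $Z$ contains no line, for otherwise $\partial v(H)$ would lie in a hyperplane and be $\mu$-null. So $Z$ has an exposed point, which we take to be $0$. Choose a linear function $\ell$ that is negative on $Z\setminus\{0\}$. Then $Z\cap\{\ell\ge-1\}$ is compact and contains a point $p_1$ with $\ell(p_1)=-\frac12$.

Let $v_\eps=v-\eps(\ell+1)$ and $U=\{v_\eps<0\}$. As $\eps\downarrow0$ the convex sets $\overline U$ decrease to $Z\cap\{\ell\ge-1\}$. Hence they are eventually bounded, and $\tau=\sup_U\ell\to0$. For small $\eps$ we have $0,p_1\in U$, $v_\eps(0)=-\eps$ and $v_\eps\ge-2\eps$. Put
\[y_0=\eps\nabla\ell,\qquad y_1=y_0+\frac\eps\tau\nabla\ell,\qquad Y=y_0+\{y:\ip yp\le\eps\text{ for all }p\in U-U\}.\]
If $\ip y\cdot\le\eps$ on $U$, then $v_\eps-\ip y\cdot$ attains its minimum over $\overline U$ in $U$. Therefore $\partial v(U)$ contains the convex hull of $Y\cup\{y_1\}$.

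Let $U'$ be $U$ shrunk by the factor $\frac12$ about its centroid. For $p\in U'$ we have $p+c(U-U)\subset\overline U$, so $\partial v(U')\subset y_0+C(Y-y_0)$. By \eqref{doubling}, $\mu(Y)\ge c|U|$ with $c$ independent of $\eps$.

On $(1-\theta)Y+\theta y_1$ the function $\ip{y-y_0}{p_1}$ is within $\eps$ of $-\theta\eps/(2\tau)$. So these sets are disjoint as $\theta$ runs through the multiples of $5\tau$ in $[0,\frac12]$. By \eqref{doubling} again, $C|U|\ge\mu(\partial v(U))\ge c|U|/\tau$. This is impossible for small $\eps$.
\end{proof}

\begin{theorem}\label{t:center}
For every $\eps>0$ there is $\eta=\eta(n,\alpha,\eps)>0$ such that, for every solution and every unit vector $u$,
\[w_{K_t}(u)\ge\eps D(K_t)\quad\Longrightarrow\quad s(u,t)\ge\eta D(K_t).\]
\end{theorem}
\begin{proof}
Let $\mathcal L$ be the Hausdorff closure of the set of all slices $K[1]$ of solutions. Call $L\in\mathcal L$ \emph{bad} if $0\notin\relint L$. By scaling and compactness it suffices to show that no set is bad. Suppose otherwise. Let $k\ge1$ be the least dimension of a bad set, and put $j=n-k+1$. We pass to subsequences freely. Constants may depend on the sequence at hand, but not on its index $i$.

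\emph{Step 1: the $k$ longest axes do not collapse.} We claim that there are $\eps_0,l_0$ such that every solution with $a_j(K[1])\le\eps_0$ satisfies $2^la_j(K[2^{-l}])\ge a_j(K[1])$ for some integer $1\le l\le l_0$.

If not, there are solutions $K^i$ with $a_j(K^i[1])\to0$ for which the inequality fails for all $1\le l\le i$. The limit $L$ of $K^i[1]$ has dimension less than $k$, so $0\in\relint L$. Let $G=L^\perp$, and let $b_i$ be the largest width of $K^i[1]$ in directions of $G$. Then $a_j(K^i[1])\le b_i\to0$. Lemma \ref{l:central} gives $J_i\subset K^i[1]\cap2b_iB$ with $a_j(J_i)\ge c_0a_j(K^i[1])$. Fix $l\geq1$ with $2^{l-1}c_0\ge1$. By \eqref{scales} and Lemma \ref{l:central}, $K^i[2^{-l}]$ has a $c_l$-central point in $b_iB$. By Lemma \ref{l:freeze} it contains a translate of $\frac12J_i$ for large $i$. This is a contradiction.

By \eqref{scales}, $2^la_j(K[2^{-l}])$ changes by a bounded factor when $l$ increases by one. Applying the claim whenever this quantity is at most $\eps_0$, we find that all solutions satisfy
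\begin{equation}\label{nocollapse}
2^la_j(K[2^{-l}])\ge c\,a_j(K[1])\qquad(l\ge0).
\end{equation}

\emph{Step 2: a limit that exhausts a cone.} Let $K^i[1]$ converge to a bad set of dimension $k$, with linear span $F$. Let $L_l'=\lim_iK^i[2^{-l}]$, and let $\Omega$ be the compact set of subsequential limits of $2^lL'_l$ as $l\to\infty$. By \eqref{nocollapse} its members are $k$-dimensional. They contain $0$ and lie in a fixed half-space of $F$ with $0$ on its boundary.

The solid angle of the closed cone generated by $L\in\Omega$ is $\sup_{\lambda>0}\mathcal H^k(\lambda L\cap B)$, which is lower semicontinuous in $L$. Choose a minimizer $L_0=\lim_\nu2^{l_\nu}L'_{l_\nu}$, and let $\cC\ne F$ be its cone. For $l\ge0$ put $L_l=\lim_\nu2^{l_\nu}L'_{l_\nu-l}$. These sets increase with $l$, they lie in $\cC$ by \eqref{scales}, and $2^{-l}L_l\in\Omega$. By minimality, every subsequential limit of $2^{-l}L_l$ generates $\cC$. A diagonal argument now yields solutions, again called $K^i$, with
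\begin{equation}\label{exhaust}
K^i[2^l]\to L_l\quad(l\ge0),\qquad\relint\cC\subset\bigcup_lL_l\subset\cC.
\end{equation}

Fix a unit vector $e\in\relint\cC$ such that $\ip e\cdot\ge0$ on $\cC$ and $\cC\cap e^\perp=\cC\cap(-\cC)$. To find it, split off the subspace $\cC\cap(-\cC)$ orthogonally. The interiors of the remaining pointed cone and of its dual cone meet, since a separating vector $\xi$ would satisfy $|\xi|^2\le0$.

\emph{Step 3: affine normalization.} Let $\pi$ be the orthogonal projection to $F$. After rotations tending to the identity, $F$ is spanned by the $k$ longest John axes of $K^i[1]$. Let $A_i$ be the identity on $F$ and stretch the other axes to length one. Then $A_i^{-1}\to\pi$ and $\det A_i\asymp1/V_i$, where $V_i=V(K^i[1])$. By \eqref{scales}, $A_iK^i[2^l]$ converges to a convex body $\hat L_l\subset\R^n$, and $\pi\hat L_l=L_l$. Let $W$ be the closure of $\bigcup_l\hat L_l$. We claim that
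\begin{equation}\label{cylinder}
\hat L_0=W\cap\pi^{-1}(L_0).
\end{equation}

By density it is enough to show that a point $x\in\hat L_l$ with $\pi x\in\relint L_0$ lies in $\hat L_0$. Choose $z\in\inte\hat L_0$ with $\pi z=\pi x$, and $x_i\in A_iK^i[2^l]$ with $x_i\to x$. The points $A_i^{-1}z$ are $c$-central in $K^i[1]$, and $|A_i^{-1}(x_i-z)|\to0$. Lemma \ref{l:freeze} gives $z+(1-\eps_i)(x_i-z)\in A_iK^i[1]$ with $\eps_i\to0$. This proves \eqref{cylinder}.

In particular, the recession cone of $W$ meets $\ker\pi$ only in $0$, and so $|x|\le C(1+|\pi x|)$ on $W$. Given $\xi\in\cC$, \eqref{exhaust} provides $x_\nu\in W$ with $\pi x_\nu=\nu\xi+e$. A limit $\hat\xi$ of $x_\nu/\nu$ is a recession vector of $W$ with $\pi\hat\xi=\xi$. If also $-\xi\in\cC$, the two lifts add up to zero, and hence $W+\R\hat\xi=W$.

\emph{Step 4: no point of $L_0\cap e^\perp$ has an outer unit normal $u\in F$ with $\ip ue\ge0$.} Suppose $x$ is such a point. Small positive multiples of $e$ lie in $\relint L_0$, so $\ip xu>0$. Put $\xi=x/|x|$; then $\pm\xi\in\cC$. On $H=F\cap\xi^\perp$ define
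\[v(p)=s_{L_0}(\xi+p)\ge|x|.\]
All the vectors $u-\theta e$, $\theta\ge0$, are outer normals at $x$. Thus $v=|x|$ on a half-line. We obtain a contradiction by checking the hypotheses of Lemma \ref{l:caff} for $\Gamma=W\cap\xi^\perp\subset\xi^\perp$.

Let $u_0\in F$ be a unit vector with $\ip{u_0}\xi>0$. By \eqref{exhaust} there is $l$ with $2^l\ge2\beta$ and $s_{\hat L_l}(u_0)>s_{\hat L_0}(u_0)$. Apply \eqref{H2} to $K^i$ with $t_0=t(2^l)$ and $t=t(1)$. By \eqref{H1}, \eqref{scales} and Lemma \ref{l:life}, each of $t-t_0$, $T-t_0$, $T-t$ is comparable to $V_i^\alpha$. Hence $K^i[1]$ satisfies
\[\sigma(y)\asymp V_i|A_i^{-1}y|^{-1/\alpha}\]
for all $y\in\Sn$ such that $A_i^{-1}y$ lies in a fixed conical neighborhood of $u_0$. Let $\phi\ge0$ be continuous, $1$-homogeneous and supported in this neighborhood. By \eqref{affine},
\[\int\phi\,dS_{A_iK^i[1]}\asymp\int_{\Sn}\frac{\phi(A_i^{-1}y)}{|A_i^{-1}y|^{1/\alpha}}dy\longrightarrow\int_{\Sn}\frac{\phi(\pi y)}{|\pi y|^{1/\alpha}}dy=c\int_{F\cap\Sn}\phi\,d\mathcal H^{k-1}.\]
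Dominated convergence applies because $|\pi y|\le|A_i^{-1}y|\le1$ and $q<1$. So near $u_0$ the measure $S_{\hat L_0}$ is comparable to $\mathcal H^{k-1}$ on $F\cap\Sn$.

The set $\partial v(p)$ is the projection to $H$ of the face of $L_0$ with normal $\xi+p$. Since $W+\R\hat\xi=W$, it lies in $\pi\Gamma$. For a Borel set $U\subset H$, let $\tilde U\subset\Sn$ be the set of directions of $\xi+U$. By \eqref{cylinder}, the projection to $\xi^\perp$ along $\hat\xi$ maps the points of $\partial\hat L_0$ having a normal in $\tilde U$ bijectively onto $\Gamma\cap\pi^{-1}(\partial v(U))$. At a point with unit normal $y\in F$ its Jacobian is $\ip{\hat\xi}y=\ip\xi y$. Therefore
\[\mu(\partial v(U))=\int_{\tilde U}\ip\xi y\,dS_{\hat L_0}(y),\]
which is locally comparable to $|U|$. This contradicts Lemma \ref{l:caff}.

\emph{Step 5: reflection.} By Step 4 and compactness, there is $h>0$ such that no point $x\in L_0$ with $\ip xe\le2h$ has an outer unit normal $u\in F$ with $\ip ue\ge0$. The upper endpoint of any chord of $L_0$ parallel to $e$ has such a normal, so it has height greater than $2h$. By \eqref{cylinder},
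\begin{equation}\label{cap}
x\in\hat L_0,\ \ip xe\le h\quad\Longrightarrow\quad x+2(h-\ip xe)\hat e\in\hat L_0.
\end{equation}
Let $e_i=A_i^{-1}\hat e/|A_i^{-1}\hat e|$, and let $R_i$ be the Euclidean reflection in $\{\ip x{e_i}=h\}$. Then $e_i\to e$, and $A_iR_iA_i^{-1}$ converges to the map in \eqref{cap}.

Fix $z\in\inte\hat L_0$ and $\eps\in(0,1)$. For large $i$ let $K_t$, $0\le t<T$, be the solution starting from $K^i[1]$, and consider also the flow
\[K'_t=(1+\eps)K_{(1+\eps)^{-\beta}t}-\eps A_i^{-1}z.\]
The limit of $A_iK_0'$ contains $\hat L_0$ in its interior. So for large $i$, $K'_0$ contains both $K_0$ and $R_i(K_0\cap\{\ip x{e_i}\le h\})$. It follows that $s_{R_iK_0}\le s_{K_0'}$ on the hemisphere $\{\ip u{e_i}\ge0\}$. On its boundary, $s_{R_iK_t}=s_{K_t}\le s_{K'_t}$ for all $t<T$. By the maximum principle, $s_{R_iK_t}\le s_{K'_t}$ on the whole hemisphere.

Evaluate at $e_i$ and let $t\to T$. Since $R_iK_t$ contracts to $2he_i$, Lemma \ref{l:life} gives $2h\le C\eps^\kappa+\eps$. This is false for small $\eps$.
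\end{proof}

\section{Evolution of the widths}\label{s:width}
\begin{theorem}\label{t:width}
For $\alpha>\frac12$, every solution satisfies
\[a_i(K_t)\asymp\min\{a_i(K_0),D(K_t)\}\qquad(1\le i\le n,\ 0\le t<T).\]
\end{theorem}
\begin{proof}
The upper bound is trivial. By downward induction on $j$ we prove, for all solutions, that
\begin{align}
a_i(K[\lambda])&\ge c\min\{a_i(K_0),\lambda\}&&\text{for all $i$ and all }\lambda\ge a_j(K_0),\tag{I$_j$}\\
a_j(K[\lambda])&\ge c\lambda&&\text{for all }\lambda\le a_j(K_0).\tag{II$_j$}
\end{align}
The case $j=1$ is the theorem, and (I$_n$) is trivial. Moreover (I$_j$) implies (II$_j$): by continuity there is $\lambda'\ge\lambda$ with $a_j(K[\lambda'])=\lambda$, and we apply (I$_j$) to the solution starting from $K[\lambda']$.

Assume (I$_{j+1}$) and (II$_{j+1}$). Put $\lambda_l=2^{-l}a_{j+1}(K_0)$ and $b=na_j(K_0)$. Let $G_l$ be the span of the $j$ shortest John axes of $K[\lambda_l]$. The widths of $K[\lambda_l]$ are at most $b$ on $G_l$, and by (II$_{j+1}$) they are at least $c\lambda_l$ on $G_l^\perp$. Theorem \ref{t:center} and Lemma \ref{l:central} give $c$-central points $z_l$ of $K[\lambda_l]$ with $|z_l|\le b$. With (I$_{j+1}$), they also give a convex body $J\subset K[\lambda_0]\cap2bB$ such that $a_i(J)\ge ca_i(K_0)$ for $i\le j$.

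Let $\eps_l=C(b/\lambda_l)^\delta$. If $\eps_l\le1$, then by Lemma \ref{l:freeze} the homothety with center $z_l$ and ratio $1-\eps_l$ maps $K[\lambda_{l-1}]\cap2bB$ into $K[\lambda_l]\cap2bB$. Choose $C_1\ge1$ so large that the $\eps_l$ with $\lambda_l\ge C_1b$ sum to at most $\frac12$. Let $l$ be the last such index, or $0$ if there is none. Then $K[\lambda_l]$ contains a translate of $\frac12J$, and $a_j(K_0)\le\lambda_l\le2C_1b$.

Now let $a_j(K_0)\le\lambda\le\lambda_0$. By \eqref{scales}, $K[\lambda]\supset K[a_j(K_0)]\supset cK[\lambda_l]$, so $a_i(K[\lambda])\ge ca_i(K_0)$ for $i\le j$. For $i>j$ we have $a_i(K[\lambda])\ge c\lambda$ by (II$_{j+1}$). Together with (I$_{j+1}$) this proves (I$_j$).
\end{proof}

\section{Entropy production for small powers}
Write $\|P-Q\|=\int(1-g)_+dP$ for the total variation distance. For $\alpha\le1$ we have $\int g^\alpha dP\le1$ and $(g^\alpha-1)(g-1)\ge\alpha(1-g)_+^2$. So \eqref{entropy} gives
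\begin{equation}\label{production}
\frac{d\cE}{d\log V}\ge\frac\alpha n\|P-Q\|^2.
\end{equation}

\begin{lemma}\label{l:gap}
Let $0<\alpha\le\frac12$ and $\alpha\ne\frac1{n+1}$. There are $\delta_0,\Lambda_0>0$, depending only on $n$ and $\alpha$, such that every $K\in\mathcal F^n$ with $0\in\inte K$ and $\|P_K-Q_K\|\le\delta_0$ satisfies $\max s_K\le\Lambda_0\min s_K$.
\end{lemma}
\begin{proof}
Here $q\ge1$ and $q\ne n$. Let $\|P_{K_i}-Q_{K_i}\|\to0$. We show that $\max s_{K_i}/\min s_{K_i}$ is bounded along a subsequence. After rotations, there are matrices $A_i=\operatorname{diag}(d_1,\dots,d_n)$ with $d_1\ge\dots\ge d_n>0$ that map the John ellipsoids to $B$. Then $A_iK_i$ converges to a convex body $\hat K\ni0$; denote the support functions by $\hat s_i\to\hat s$.

Let $d\fm_i=c_i|A_iy|^{q-n}dy$ on $\R^n$, with $c_i>0$ at our disposal. In polar coordinates $d\fm_i=\varrho^{q-1}d\varrho\,d\omega_i$. The map $u\mapsto A_i^{-1}u/|A_i^{-1}u|$ carries $P_{K_i}$ to $P_{A_iK_i}$. It carries $Q_{K_i}$ to $Z_i^{-1}\hat s_i^{-q}\omega_i$, where $Z_i=\int\hat s_i^{-q}d\omega_i$.

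\emph{Step 1: the limit of $\fm_i$.} We claim that for suitable $c_i$ the $\fm_i$ converge vaguely to a locally finite measure
\[d\fm=|\bar Ay|^{q-k}d\mathcal H^k(y)\quad\text{on a coordinate subspace $F$ of dimension }k\ge1,\]
where $\bar A\ne0$ is a diagonal map of $F$. Moreover, if $F=\R^n$, then $\bar A$ is a limit of multiples of $A_i$.

For $q>n$ take $\bar A=\lim A_i/d_1$. For $q<n$ let $j_0=n-\lfloor q\rfloor$, and for this step rescale $A_i$ so that $d_{j_0}=1$. Suppose first that $q$ is not an integer or that $\lim d_{j_0+1}>0$. Let $F$ be spanned by the axes along which $d_j$ stays bounded, and let $\bar A=\lim A_i|_F$. Then $k>q>\dim\ker\bar A$, so the function
\[\int_{F^\perp}(|w|^2+|\bar Ay|^2)^{\frac{q-n}2}dw=c|\bar Ay|^{q-k}\]
is locally integrable on $F$. Substitute $w_j=d_jy_j$ on $F^\perp$ and use dominated convergence.

In the remaining case $q=n-j_0$ and $d_{j_0+1}\to0$. Let $F$ be spanned by the last $q$ axes. For $a>0$, the image under $A_i$ of $F^\perp\cap aB$ contains this ball and lies in $\{|w_{j_0}|\le a\}$. Hence, for bounded $y\in F\setminus\{0\}$,
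\[d_1\cdots d_{j_0}\int_{F^\perp\cap aB}|A_i(w+y)|^{-j_0}dw=|\mathbb S^{j_0-1}|\log\frac1{|A_iy|}+O_a(1).\]
After division by $\log(1/d_{j_0+1})$, this converges in $L^1_{\rm loc}(F)$ to a constant independent of $a$. So the claim holds with $k=q$ and $\bar A$ the identity.

Let $\omega=\lim\omega_i$, $Z=\lim Z_i\in(0,\infty]$ and $O=\{u\in\Sn:\hat s(u)>0\}$. On $O$ we obtain
\begin{equation}\label{limiteq}
P_{\hat K}=Z^{-1}\hat s^{-q}\omega.
\end{equation}
Since $P_{\hat K}(O)=1$, we have $Z<\infty$, and hence $\omega(\Sn\setminus O)=0$.

\emph{Step 2: the projection $L$ of $\hat K$ to $F$ has $0\in\relint L$.} Let $\cC$ be the closed cone generated by $L$, and let $L^*$ be the polar set of $L$ in $F$. For $x\in\hat K$ we have $\ip xu\le0$ outside $O$, so $\int_O\ip xu\,dS_{\hat K}\ge0$. By \eqref{limiteq} this means that
\begin{equation}\label{moment}
\int_{L^*}\ip ey\,d\fm(y)\ge0\qquad(e\in\cC),
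\end{equation}
and the integral converges absolutely.

Suppose $\cC\ne F$, and fix $e_0\in\relint\cC$. Let $\xi$ minimize $|\bar A\xi|$ on the nonempty compact convex set
\[\Xi=\{\xi\in F:\ip\xi{e_0}=1,\ \ip\xi\cdot\ge0\text{ on }L\}.\]
Put $e=e_0$ if $\bar A\xi=0$, and $e=\bar A^2\xi/|\bar A\xi|^2$ otherwise. In both cases $\ip e\xi=1$ and $\ip e\cdot\ge1$ on $\Xi$, so $e\in\relint\cC$. The involution $Ry=y-2\ip ey\xi$ preserves $|\bar Ay|$, hence $\fm$, and it reverses the sign of $\ip ey$. Since $L^*-\theta\xi\subset L^*$ for $\theta\ge0$, it maps $L^*\cap\{\ip ey>0\}$ into $L^*\cap\{\ip ey<0\}$. The image misses an open subset, because $\ip ey$ is bounded above on $L^*$ but not below. So the integral in \eqref{moment} is negative, a contradiction.

\emph{Step 3: conclusion.} By \eqref{limiteq}, $S_{\hat K}$ is supported in $F\cup\{\hat s=0\}$. Thus $\hat K$ is the intersection of $L+F^\perp$ with a convex cone, and the bounded cone $\hat K\cap F^\perp$ equals $\{0\}$. By Step 2 it contains an interior point of $\hat K$. Hence $0\in\inte\hat K$ and $F=\R^n$.

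Suppose $\bar A$ is singular, so that $\fm$ has a density independent of $y_n$. Stretching $\hat K$ by $e^\theta$ along the last axis then multiplies $\int\hat s^{-q}d\omega=q\,\fm(\hat K^*)$ by $e^{-\theta}$. Differentiate at $\theta=0$, and use \eqref{limiteq} and the divergence theorem:
\[\frac1q=\int\frac{u_n\partial_n\hat s}{\hat s}\,dP_{\hat K}=\frac1{nV(\hat K)}\int_{\partial\hat K}x_n\nu_n\,d\mathcal H^{n-1}=\frac1n.\]
Here $\nu$ is the outer normal, and the derivative exists almost everywhere for the absolutely continuous measure $S_{\hat K}$. Since $q\ne n$, the map $\bar A$ is invertible. So $d_1/d_n$ is bounded, and as $\hat s>0$, the lemma follows.
\end{proof}

\section{Universal lower bound on the Gauss curvature}\label{s:main}
\begin{lemma}\label{l:rate}
Let $\alpha>\frac1{n+1}$, and suppose $\Lambda^{-1}\le\tilde s\le\Lambda$ on $[t_1,T)$. If $\rho(t)\le c_\Lambda\rho(t_1)$, then for every $m$,
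\[\|\tilde s(\cdot,t)-1\|_{C^m}\le C_{\Lambda,m}\big(\rho(t)/\rho(t_1)\big)^\gamma.\]
\end{lemma}
\begin{proof}
Constants here may depend on $\Lambda$. In the time $\tau=\log(\rho(t_1)/\rho(t))$,
\begin{equation}\label{normalized}
\partial_\tau\tilde s=\tilde s-\tilde\cK^\alpha.
\end{equation}
Applying \eqref{H2} with $\rho(t_0)=2\Lambda^2\rho(t)$ gives $\tilde\cK\asymp1$ for $\tau\ge\log(2\Lambda^2)$. For $n=2$ this bounds the radius of curvature. For $n\ge3$, let $\fr_{11}$ be the spatial maximum of the principal radii of the normalized solution. Concavity of $-\sigma^{-\alpha}$ in $\fr_{ij}$ and the identity $\bar\nabla_1\bar\nabla_1\fr_{jj}=\bar\nabla_j\bar\nabla_j\fr_{11}+\fr_{jj}-\fr_{11}$ give, at the maximum,
\[\partial_\tau\fr_{11}\le\fr_{11}+\alpha\tilde\cK^\alpha\Big(n-1-\fr_{11}\sum_j\fr_{jj}^{-1}\Big)\le C+\fr_{11}-c\,\fr_{11}^{1+\frac1{n-2}}.\]
One unit of time later all radii are therefore comparable to $1$. The Evans--Krylov and Schauder estimates then bound all derivatives of $\tilde s$ for $\tau\ge C$.

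Next, $v=\tilde s-1\to0$ as $\tau\to\infty$, uniformly over the solutions considered. Otherwise, time translates converge to a solution $\tilde s\not\equiv1$ of \eqref{normalized} on $\Sn\times\R$ with the same bounds. Its entropy is bounded and monotone, so the derivative of the entropy tends to zero along sequences $\tau\to\pm\infty$. By \eqref{entropy} and \cite{BCD}, the limits along these sequences are centered balls. Hence the entropy is constant, and every slice is a centered ball. The radius solves $R'=R-R^{1-\beta}$ and stays in $[\Lambda^{-1},\Lambda]$. So $R\equiv1$, a contradiction.

Finally, write $\partial_\tau v=(\alpha\bar\Delta+\beta)v+\mathcal N$ and $X=\|v\|_{L^2}$. By interpolation, $|\mathcal N|\le C\|v\|_{C^2}^2\le CX^{3/2}$. The eigenvalues of $\alpha\bar\Delta+\beta$ on spherical harmonics of degrees $0,1,2$ are $\beta,1,-\gamma$. Let $X_+$ and $X_-$ be the norms of the parts of $v$ of degree at most one and at least two. For $\tau\ge\tau_0(n,\alpha,\Lambda)$, $X$ is so small that
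\[(X_+^2-X_-^2)'\ge2X_+^2+2\gamma X_-^2-CX^{5/2}\ge cX^2.\]
Since $X$ is bounded, this forces $X_+\le X_-$. Then $(X_-^2)'\le(-2\gamma+CX_-^{1/2})X_-^2$. For $\tau_0$ large this gives exponential decay, so that $X_-^{1/2}$ is integrable, and then
\begin{equation}\label{decay}
X(\tau)\le CX(\tau_0)e^{-\gamma(\tau-\tau_0)}.
\end{equation}
As the difference of two solutions of \eqref{normalized}, $v$ solves a linear, uniformly parabolic equation with uniformly smooth coefficients. So its $C^m$ norms decay at the same rate.
\end{proof}

\begin{thmmain}[Universal lower bound]
Let $n\ge2$ and $\alpha>\frac1{n+1}$. There is $N=N(n,\alpha)\ge0$, with $N=0$ if $\alpha>\frac12$, such that the following holds for every $K_0\in\mathcal F^n$. Put $r_*=r(K_0)\big(r(K_0)/D(K_0)\big)^N$. Then
\begin{equation}\label{main1}
\tilde\cK(\cdot,t)\ge1-C\Big(\frac{\rho(t)}{r_*}\Big)^{(n+1)\alpha-1}\qquad\text{for all }t\in[0,T),
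\end{equation}
and
\begin{equation}\label{main2}
\|\tilde s(\cdot,t)-1\|_{C^m}\le C_m\Big(\frac{\rho(t)}{r_*}\Big)^{(n+1)\alpha-1}\qquad\text{whenever }\rho(t)\le cr_*.
\end{equation}
The constants $c,C$ depend only on $n,\alpha$, and $C_m$ only on $n,\alpha,m$.
\end{thmmain}
\begin{proof}
It suffices to find $t_1$ with $\rho(t_1)\ge cr_*$ and $\tilde s\asymp1$ on $[t_1,T)$. Lemma \ref{l:rate} then gives \eqref{main2}. This implies \eqref{main1} for $\rho\le cr_*$, and for $\rho>cr_*$ the right side of \eqref{main1} is negative if $C$ is large.

Let $\alpha>\frac12$. By \eqref{balls} and Theorem \ref{t:width},
\[\rho(t)\ge r(K_t)\ge c_1\min\{r(K_0),D(K_t)\},\]
with $c_1\le1$. Choose $t_1$ with $\rho(t_1)=c_1r(K_0)/2$. For $t\ge t_1$ the minimum must be $D(K_t)$, so $r(K_t)\asymp\rho(t)\asymp D(K_t)$. Theorem \ref{t:center} now gives $\tilde s\asymp1$.

Let $\alpha\le\frac12$. Call $t$ \emph{good} if $\|P_{K_t}-Q_{K_t}\|\le\delta_0$. At all other times $d\cE/d\log V\ge c$, by \eqref{production}. Since
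\[\cE(B)\le\cE(K_t)\le\cE(K_0)\le\cE(B)+\log\frac{D(K_0)}{r(K_0)},\]
there is a good time $t_1$ with $V(K_{t_1})\ge cr_*^n$, for a suitable $N$. By Lemma \ref{l:gap}, $s\asymp V^{1/n}$ at good times. Hence $\rho(t_1)\ge cr_*$, and $\cE\le\cE(B)+\log\Lambda_0$ on $[t_1,T)$. Using \eqref{production} again, every $t\ge t_1$ lies between good times $t'\le t\le t''$ with $V(K_{t'})\le CV(K_{t''})$. As $K_{t''}\subset K_t\subset K_{t'}$, we get $s\asymp V^{1/n}$ at time $t$. By \eqref{balls}, $\tilde s\asymp1$.
\end{proof}

\begin{corollary}
For $\alpha>\frac12$, an ancient solution $\{K_t\}_{t<T}\subset\mathcal F^n$ is a shrinking ball or stays between two fixed parallel hyperplanes.
\end{corollary}
\begin{proof}
If $r(K_t)\to\infty$ as $t\to-\infty$, let the initial time tend to $-\infty$ in \eqref{main2} to get $\tilde s\equiv1$. Otherwise the nested bodies $K_t\ni0$ lie in slabs of bounded width, and a limit of these slabs contains them all.
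\end{proof}

\begin{theorem}[Sharpness]\label{t:sharp}\leavevmode
\begin{enumerate}
\item[(a)] For every $\alpha>0$, every solution and all $t\ge T/2$,
\[\min\tilde\cK^\alpha\le C\frac{r(K_t)}{\rho(t)},\qquad\min\tilde\cK^\beta\le C\frac{r(K_t)}{D(K_t)}.\]
In particular, at such times $\min\tilde\cK$ is small as long as $\rho(t)/r(K_0)$ is large.
\item[(b)] For $\alpha>\frac1{n+1}$ there is a solution with $\min\tilde\cK\le1-c\rho^\gamma$ near $T$. So the exponent in \eqref{main1} cannot be increased.
\item[(c)] Let $\alpha\le\frac12$ and $0<\rho_0\le2^{-1/\beta}$. If $K_0$ is the ellipsoid with semi-axes $1,\dots,1,\ell$, then $\min\tilde\cK$ at the time when $\rho=\rho_0$ tends to $0$ as $\ell\to\infty$. So $N$ cannot be $0$.
\item[(d)] Let $\alpha<\frac1{n+1}$. If $D(K_0)\ge Cr(K_0)$, then $D(K_t)/r(K_t)\to\infty$ and $\min\tilde\cK\to0$ as $t\to T$.
\end{enumerate}
\end{theorem}
\begin{proof}
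(a) By \eqref{H2}, $\tilde\cK^\alpha\le2\beta s/\rho$, and \eqref{balls} gives the first inequality. The area of $\partial K_t$ is at least $cr^{n-2}D$, so $\min\tilde\cK\le C(\rho/r)^{n-1}r/D$. Multiply this by the $(n-1)$-th power of the first inequality.

(b) Take $s_{K_0}=1+\eps Y$, where $Y$ is a spherical harmonic of degree two with unit $L^2$ norm. By symmetry the final point is $0$, and $\rho(0)=1+O(\eps)$. Use the notation of Lemma \ref{l:rate} with $t_1=0$. On bounded $\tau$-intervals $v=O(\eps)$ in every $C^m$, by smooth dependence on the data. Together with \eqref{main2}, this shows that the lemma applies with $\Lambda$ independent of $\eps$. So $X\le C\eps e^{-\gamma\tau}$ for all $\tau\geq0$, by \eqref{decay}.

The function $y=\int vY$ satisfies $y(0)=\eps+O(\eps^2)$ and $y'=-\gamma y+O(\eps^{3/2}e^{-3\gamma\tau/2})$. Fix $\eps$ so small that $y\ge\frac\eps2e^{-\gamma\tau}$. The mean $\bar v$ of $v$ is bounded and satisfies $\bar v'=\beta\bar v+O(e^{-3\gamma\tau/2})$, so $\bar v=O(e^{-3\gamma\tau/2})$. Therefore
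\[\tilde\cK-1=-(\bar\Delta+n-1)v+O(e^{-3\gamma\tau/2})\]
has mean $o(e^{-\gamma\tau})$, while its integral against $Y$ is $(n+1)y+o(e^{-\gamma\tau})$. Its negative part thus has integral at least $ce^{-\gamma\tau}$ for large $\tau$.

(c) At time $T/2$ we have $\sigma\ge(T/4s)^{1/\alpha}$ by \eqref{H2}, and $s\le1+\ell|u_n|$. Since $q\ge1$,
\[C\ell\ge\int s\sigma\,du\ge cT^{1/\alpha}\int(1+\ell|u_n|)^{-q}du\ge cT^{1/\alpha}\ell^{-q}\log\ell.\]
So $T=o(\ell)$. Also $T\ge1/\beta$, so the time $t$ with $\rho(t)=\rho_0$ is at least $T/2$. By \eqref{H1}, $D(K_t)\ge c\rho_0^\beta\ell/T\to\infty$, while $r(K_t)\le1$. Apply (a).

(d) Now $q>n$. Write $r,D,V$ for the quantities of $K_0$. In the axes of its John ellipsoid, the unit vectors with $|u_j|\le a_1/a_j$ for all $j$ form a set of measure at least $cr^n/V$, on which $w_{K_0}\le Cr$. Hence, for every $z\in\inte K_0$,
\[\cE(K_0-z)\le C+\frac{q-n}{qn}\log\frac{r^n}{V}\le C+\frac{q-n}{qn}\log\frac rD.\]
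If $D/r$ is large, this is less than $\cE(B)-\log\Lambda_0$. Bodies with $\max s\le\Lambda_0\min s$ have entropy at least this number. Fix $t$, and let $z$ be the center of an inscribed ball of $K_t$. By \eqref{entropy} and Lemma \ref{l:gap}, the flow translated by $-z$ has $\|P-Q\|>\delta_0$ throughout $[0,t]$. So \eqref{production} gives
\[\log\frac{r(K_t)}{V(K_t)^{1/n}}\le\cE(K_t-z)\le C-c\log\frac{V(K_0)}{V(K_t)}.\]
Thus $r(K_t)/D(K_t)\to0$, and (a) completes the proof.
\end{proof}

\begin{remark}
For the remaining power $\alpha=\frac1{n+1}$, all ellipsoids contract homothetically, so no lower bound independent of $K_0$ holds at any time. We have not determined the least admissible $N$ for $\frac1{n+1}<\alpha\le\frac12$. Our constants come from compactness arguments and are not explicit.
\end{remark}

\begin{remark}
Several of the tools above are borrowed. Step 5 of Theorem \ref{t:center} is an approximate version of the Aleksandrov reflection of Chow and Gulliver \cite{CG}. Step 2 of Lemma \ref{l:gap} adapts to degenerate measures the reflection argument by which the entropy point is shown to be interior in \cite{GN,AGN}. Estimates related to Lemma \ref{l:gap}, under pointwise hypotheses and for exponents corresponding to $\alpha>\frac12$, are in \cite{BS,BCLS}. The variation under linear maps in its last step is the known isotropy condition for self-similar solutions; see \cite{AR,LL} for recent uses. The regularity and linearization arguments in Lemma \ref{l:rate} follow standard lines; compare \cite{A3,GN,AGN}.
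\end{remark}

\end{document}
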